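\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
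\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Approximate spectral synthesis]{Approximate spectral synthesis for multivariable backward-shift-invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A backward-shift-invariant subspace of the Hardy space of the disk is always a limit of finite-dimensional ones, that is, of ranges of observability operators with finite-dimensional state space. Nikol'skii's problem of approximate spectral synthesis asks whether other function spaces share this property. We solve the problem for the Arveson space over the unit ball of $\C^d$. The weak form of synthesis holds for every $d$ and every multiplicity: each backward-shift-invariant subspace is the lower limit of finite spans of kernel functions. The orthogonal projections can be made to converge strongly whenever the complementary subspace is singly generated. Both results are proved for the whole scale of Dirichlet-type spaces on the ball. On the other hand, if $d\ge2$ and the multiplicity is finite, then the strong limits of finite-dimensional subspaces form a nowhere dense subset of the lattice. This last phenomenon is a commutative one, since in the Fock space every backward-shift-invariant subspace is such a limit. As applications we characterize cyclic vectors by finite Pick matrices and extend Tumarkin's theorem to the ball.
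\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

Throughout, $\cY$ is a nonzero separable Hilbert space and all subspaces are closed. Consider the state-output system
$$
x(n+1)=Ax(n),\qquad y(n)=Cx(n)
$$
with outputs in $\cY$. If $A^*A+C^*C=I$ and $A^n\to0$ strongly, then the observability operator $x\mapsto C(I-\lam A)^{-1}x$ carries the state space isometrically onto a backward-shift-invariant subspace of the Hardy space $H^2_\cY$, and every such subspace is obtained in this way. To what extent do the systems with finite-dimensional state space account for all the others?

Two notions of approximation are in use. We say that subspaces $\cN_n$ \emph{converge strongly} to $\cN$, and write $\cN_n\to\cN$, if the orthogonal projections $P_{\cN_n}$ converge to $P_\cN$ in the strong operator topology. On a separable space this topology on subspaces is metrizable. Strong convergence implies the weaker relation
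$$
\cN=\liminf_{n\to\infty}\cN_n:=\{g\colon \dist(g,\cN_n)\to0\}.
$$
For the scalar Hardy space the situation is described by the following classical result (see \cite{Tumarkin} and \cite[Section 4]{DSS}).

\begin{theorem}\label{T:classical}
\begin{enumerate}
\item Every backward-shift-invariant subspace of $H^2$ is a strong limit of subspaces spanned by finitely many Szeg\H o kernels.
\item A function $g\in H^2$ is noncyclic for the backward shift if and only if it is a norm limit of functions $\sum_{\zeta\in\Lambda_n}c_{n,\zeta}(1-\overline\zeta\lam)^{-1}$, where the $\Lambda_n$ are finite subsets of the disk with $\sup_n\sum_{\zeta\in\Lambda_n}(1-|\zeta|)<\infty$.
\end{enumerate}
\end{theorem}

In 1978 Nikol'skii \cite{Nik} asked whether, in other spaces of analytic functions, each backward-shift-invariant subspace is the lower limit of finite-dimensional ones. This property is now called \emph{weak approximate spectral synthesis}; the \emph{strong} form requires strong convergence. Shimorin \cite{Sh1} established the weak form in the Bergman space of the disk, and the strong form for complements of invariant subspaces of index one. He later treated some weighted Bergman spaces \cite{Sh2}. Lin, Lu and Zu \cite{LLZ} have recently settled the case of all radial weighted Bergman spaces of the disk; their paper also has references to work on certain Dirichlet-type spaces. For the classical Dirichlet space, the strong form was posed as a question by Luo and Richter \cite{LR} and proved by Chen, Fang and Guo \cite[Corollary 7.6]{CFG}. All of this work concerns functions of one variable.

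The multivariable theory of observability operators was developed by Ball, Bolotnikov and Fang \cite{BBF} in two settings. The first is the Fock space $H^2_\cY(\cF_d)$. The second is the Arveson space $\cH_\cY(k_d)$ of $\cY$-valued functions on the unit ball $\B^d\subset\C^d$, with kernel $k_d(\lam,\zeta)=(1-\langle\lam,\zeta\rangle)^{-1}$. Here the shift is the tuple of coordinate multipliers $M_{\lam_1},\dots,M_{\lam_d}$, and the backward shift is the tuple of their adjoints. By \cite[Section 3.2]{BBF}, the backward-shift-invariant subspaces $\cN$ of $\cH_\cY(k_d)$ are the ranges of the operators
$$
x\mapsto C(I-\lam_1A_1-\dots-\lam_dA_d)^{-1}x,
$$
where the tuple $\bA=(A_1,\dots,A_d)$ is commutative and strongly stable and the pair $(C,\bA)$ is isometric. The reproducing kernel of $\cN$ is
\begin{equation}\label{kernel}
K^{\mathbf a}_{C,\bA}(\lam,\zeta)=C\Big(I-\sum_j\lam_jA_j\Big)^{-1}\Big(I-\sum_j\overline{\zeta_j}A_j^*\Big)^{-1}C^*.
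\end{equation}
Strong convergence of the subspaces is the same as pointwise weak convergence of these kernels.

Call a subspace \emph{elementary} if it is spanned by finitely many kernel functions $k_d(\cdot,\zeta)y$, with $\zeta\in\B^d$ and $y\in\cY$. These are the subspaces for which $A_1,\dots,A_d$ are simultaneously diagonalizable matrices. When $\cY=\C$, their orthogonal complements consist of the functions vanishing on a finite set. Our main result is the following multivariable counterpart of part (1) of Theorem \ref{T:classical}.

\begin{theorem}\label{T:main}
Let $1\le d<\infty$.
\begin{enumerate}
\item Every backward-shift-invariant subspace $\cN$ of $\cH_\cY(k_d)$ is the lower limit of a sequence of elementary subspaces.
\item If the shift-invariant subspace $\cN^\perp$ is generated by at most $\dim\cY$ functions, then $\cN$ is a strong limit of elementary subspaces. This applies to every $\cN$ if $d=1$ or $\dim\cY=\infty$.
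\item Let $d\ge2$ and $m=\dim\cY<\infty$. Then the strong limits of finite-dimensional backward-shift-invariant subspaces form a nowhere dense subset of the set of all backward-shift-invariant subspaces. There is an $\cN$ which is not such a limit and for which $\cN^\perp$ is generated by $m+d$ functions.
\end{enumerate}
\end{theorem}

Thus weak synthesis always holds, while strong synthesis holds for all subspaces exactly when $d=1$ or $\dim\cY=\infty$. We do not know whether the bound in part (2) can be raised from $m$ to $m+d-1$ generators.

Part (1) and the first assertion of part (2) are proved in Theorem \ref{T:positive} for every Dirichlet-type space on the ball. This scale contains the Hardy space, the standard weighted Bergman spaces and the Hardy--Sobolev spaces of all orders. For $d=1$ it gives short proofs of weak synthesis in the Bergman space and of strong synthesis in the Dirichlet space, where every invariant subspace is singly generated \cite{Richter, RS}.

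The proof of the positive results has three steps. We replace a generator $f$ by a Taylor polynomial $F$ that has been dilated \emph{outward}. A separation argument then shows that each vector orthogonal to the multiples of $f$ is close to a combination of kernel functions whose coefficients have small total mass against the weight $|F|$. Finally, a determinantal random choice among these kernel functions turns this averaged condition into exact vanishing on a finite set. The identity used in the last step comes from randomized linear algebra \cite[Lemma 5]{DKM}. The passage from singly generated subspaces to weak synthesis is Shimorin's \cite[Lemma 1]{Sh1}.

The negative result rests on a uniform form of a fact from local algebra: a finite scheme lying on a smooth curve has a socle of dimension at most one. The counterexample is built by placing a Bergman invariant subspace of large index inside the Arveson space, a device due to Gleason, Richter and Sundberg \cite{GRS}.

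Section \ref{S:Fock} treats the Fock space, where strong synthesis always holds. Section \ref{S:Arveson} is devoted to the commutative setting. The basic estimate is in Section \ref{S:estimate}, the positive results are in Section \ref{S:positive}, and the obstruction is in Section \ref{S:Gleason}. Section \ref{S:appl} gives the applications to cyclic vectors, including the analogue of part (2) of Theorem \ref{T:classical}.

\section{The Fock-space setting}\label{S:Fock}

Let $\cF_d$ be the free semigroup on $d$ letters. The space $H^2_\cY(\cF_d)$ consists of the formal series $f=\sum_{v\in\cF_d}f_vz^v$ with $\sum\|f_v\|^2<\infty$. The backward shifts are $S_j^*f=\sum_vf_{vj}z^v$. For $v=i_N\cdots i_1$ we put $\bA^v=A_{i_N}\cdots A_{i_1}$.

A pair $(C,\bA)$ is \emph{isometric} if $C^*C+\sum_jA_j^*A_j=I$. The tuple $\bA$ is \emph{strongly stable} if $\Psi_\bA^N(I)\to0$ strongly, where $\Psi_\bA(H)=\sum_jA_j^*HA_j$. When both conditions hold, the observability operator $x\mapsto\sum_v(C\bA^vx)z^v$ is an isometry onto a backward-shift-invariant subspace $\cN$ (see \cite[Sections 2.1 and 2.2]{BBF}), and consequently
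\begin{equation}\label{entries}
\langle P_\cN(yz^v),y'z^u\rangle=\langle(\bA^v)^*C^*y,(\bA^u)^*C^*y'\rangle .
\end{equation}
Every backward-shift-invariant $\cN$ arises in this way: take $A_j=S_j^*|_\cN$ and $Cf=f_\emptyset$.

\begin{theorem}\label{T:Fock}
Let $d\ge2$. Every backward-shift-invariant subspace of $H^2_\cY(\cF_d)$ is a strong limit of finite-dimensional backward-shift-invariant subspaces.
\end{theorem}

\begin{proof}
Let $(C,\bA)$ represent $\cN$. Fix $n$ and a nonzero finite-dimensional subspace $\cY_0\subset\cY$. Weak convergence of projections to a projection is strong convergence. It therefore suffices to find a finite-dimensional, isometric, strongly stable pair that approximates the numbers \eqref{entries} arbitrarily well for $|u|,|v|\le n$ and $y,y'\in\cY_0$.

Put $\cX=\spn\{(\bA^v)^*C^*y\colon |v|\le n,\ y\in\cY_0\}$. We may assume that $\cX\ne0$. Let
$$
A_j'=P_\cX A_j|_\cX,\qquad C'=P_{\cY_0}C|_\cX,\qquad \Delta=\Big(I-C'^*C'-\sum_jA_j'^*A_j'\Big)^{1/2}.
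$$
On $\cX\oplus\cX$ define
$$
\widetilde A_1=\begin{bmatrix}A_1'&0\\ \Delta&0\end{bmatrix},\quad
\widetilde A_2=\begin{bmatrix}A_2'&0\\0&I\end{bmatrix},\quad
\widetilde A_j=\begin{bmatrix}A_j'&0\\0&0\end{bmatrix}\ (j\ge3),\quad
\widetilde C=\begin{bmatrix}C'&0\end{bmatrix}.
$$
This pair is isometric, and $(\widetilde\bA^v)^*\widetilde C^*y=((\bA^v)^*C^*y)\oplus0$ for $|v|\le n$ and $y\in\cY_0$. It remains to make it strongly stable by a small perturbation.

The isometric pairs with state space $\C^s$ and output space $\cY_0$ form the connected real-analytic manifold of isometries from $\C^s$ to $\C^{sd}\oplus\cY_0$. If $\bA$ is not strongly stable, then the decreasing sequence $\Psi_\bA^N(I)$ converges to a nonzero fixed point of $\Psi_\bA$, so that $\det(I-\Psi_\bA)=0$. This determinant is a real-analytic function of the pair. It equals $1$ when $A_1$ is a nilpotent Jordan block, the other $A_j$ vanish, and $C^*C=I-A_1^*A_1$. Hence it is nonzero on a dense set.
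\end{proof}

\begin{remark}\label{R:noncomm}
Apply the proof to a commutative pair $(C,\bA)$ representing a subspace of $\cH_\cY(k_d)$. The Taylor coefficients of the kernel \eqref{kernel} are finite sums of operators $C\bA^u(\bA^v)^*C^*$, and the kernels of isometric pairs are locally uniformly bounded. Hence \eqref{kernel} is always a pointwise weak limit of kernels of finite-dimensional isometric pairs. Part (3) of Theorem \ref{T:main} says that in general the approximating tuples cannot be chosen commutative and strongly stable.
\end{remark}

\section{The commutative-variable Arveson-space setting}\label{S:Arveson}

\subsection{Dirichlet-type spaces: a high-frequency estimate}\label{S:estimate}

Write $f=\sum_kf^{[k]}$ for the homogeneous expansion of a holomorphic function on $\B^d$, and let $\sigma$ be normalized surface measure on the sphere. Let $\alpha\in\mathbb R$, and let $w_k>0$ satisfy $w_k\asymp(k+1)^\alpha$. The space $\cH_\cY$ of holomorphic $\cY$-valued functions with
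$$
\|f\|^2=\sum_{k\ge0}w_k\int\|f^{[k]}\|_\cY^2\,d\sigma<\infty
$$
will be called a \emph{Dirichlet-type space of order $\alpha$}. We omit the subscript when $\cY=\C$. The Arveson space corresponds to $w_k=\binom{k+d-1}{k}$ and has order $d-1$.

We denote the kernel function at $\zeta$ by $\kappa_\zeta$, so that $\langle f,\kappa_\zeta y\rangle=\langle f(\zeta),y\rangle$. Elementary subspaces are again the finite spans of functions $\kappa_\zeta y$. They are backward-shift-invariant because $M_{\lam_j}^*\kappa_\zeta y=\overline{\zeta_j}\kappa_\zeta y$. The smallest shift-invariant subspace containing $f_1,\dots,f_r$ is denoted by $[f_1,\dots,f_r]$. For $0<\rho<1$ we put $f_\rho(\lam)=f(\rho\lam)$. Note that $\langle f_\rho,g\rangle=\langle f,g_\rho\rangle$, and that $g_\rho\to g$ in norm as $\rho\to1$.

\begin{lemma}\label{L:high}
Let $\cH_\cY$ be a Dirichlet-type space.
\begin{enumerate}
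\item A scalar function holomorphic near the closed ball is a multiplier, and its Taylor polynomials converge to it in multiplier norm.
\item There is a constant $c$ with the following property. If $n\ge2$, $\rho=1-1/n$, $\varphi\in H^\infty(\B^d)$, and $u\in\cH_\cY$ satisfies $u^{[k]}=0$ for $k\le n$, then
$$
\|\varphi_\rho u\|\le c\,\|\varphi\|_\infty\|u\|.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $|f|_\beta^2=\sum_k(k+1)^\beta\int\|f^{[k]}\|^2d\sigma$, and let $R=\sum_j\lam_j\partial_j$ be the radial derivative. Fix an integer $N\ge0$ with $\beta:=\alpha-2N<0$. Then $\|f\|\asymp|(1+R)^Nf|_\beta$. Integration in polar coordinates gives
$$
|f|_\beta^2\asymp\int_{\B^d}\|f(\lam)\|^2(1-|\lam|^2)^{-\beta-1}\,dV(\lam),
$$
so bounded holomorphic functions act boundedly in the norm $|\cdot|_\beta$. From the formula $(1+R)^N(\psi u)=\sum_j\binom Nj(R^{N-j}\psi)\,(1+R)^ju$ we obtain
\begin{equation}\label{Leibniz}
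\|\psi u\|\lesssim\sum_{j=0}^N\|R^{N-j}\psi\|_\infty\,|(1+R)^ju|_\beta .
\end{equation}
Since $|(1+R)^ju|_\beta\le|u|_\alpha$ for $j\le N$, statement (1) follows.

For $u$ as in (2) we have the better bound $|(1+R)^ju|_\beta\le n^{j-N}|u|_\alpha$. Since $\rho e^{1/n}\le1$, the function $t\mapsto\varphi(\rho e^t\lam)$ is holomorphic for $|t|<1/n$ and is bounded there by $\|\varphi\|_\infty$. Its $i$-th derivative at $t=0$ is $R^i\varphi_\rho(\lam)$, so $\|R^i\varphi_\rho\|_\infty\le i!\,n^i\|\varphi\|_\infty$. The powers of $n$ now cancel in \eqref{Leibniz}.
\end{proof}

\subsection{Approximation by elementary subspaces}\label{S:positive}

\begin{theorem}\label{T:positive}
Let $\cH_\cY$ be a Dirichlet-type space of any order on $\B^d$, and let $\cN\subset\cH_\cY$ be backward-shift-invariant.
\begin{enumerate}
\item If $\cN^\perp=[f_1,\dots,f_r]$ with $r$ finite and $r\le\dim\cY$, then $\cN$ is a strong limit of elementary subspaces.
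\item In all cases $\cN$ is the lower limit of a sequence of elementary subspaces.
\item If $\dim\cY=\infty$, then $\cN$ is a strong limit of elementary subspaces.
\end{enumerate}
\end{theorem}

We prepare the proof with three lemmas. In the first two, $\cM=\cN^\perp=[f_1,\dots,f_r]$ is as in statement (1), and $e_1,\dots,e_r$ is the standard basis of $\C^r$.

\begin{lemma}\label{L:outward}
There are $\cL(\C^r,\cY)$-valued polynomials $F_n$ and positive numbers $\eps_n\to0$ such that $F_n(0)$ is injective, $F_ne_i\to f_i$ in $\cH_\cY$ for each $i$, and
\begin{equation}\label{outward}
\dist\big((F_n\varphi)_\rho,\cM\big)\le\eps_n\|\varphi\|_\infty\qquad(\rho=1-1/n,\ n\ge2)
\end{equation}
for every bounded holomorphic $\varphi\colon\B^d\to\C^r$.
\end{lemma}

\begin{proof}
Let $f=\begin{bmatrix}f_1&\cdots&f_r\end{bmatrix}$, let $p_n$ be its Taylor polynomial of degree $n$, and let $V\colon\C^r\to\cY$ be an isometry. Set
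$$
F_n(\lam)=p_n(\lam/\rho)+\eta_nV .
$$
Here $0<\eta_n<1/n$ is chosen so that $V^*f(0)+\eta_nI$ is invertible and $\eta_n^2\sup_kw_k\rho^{2k}\le n^{-2}$. The first condition makes $F_n(0)$ injective. The second gives $\|\eta_nV\varphi_\rho\|\le\|\varphi\|_\infty/n$.

We have $1\le\rho^{-k}\le4$ for $k\le n$, and $\rho^{-k}\to1$ for each fixed $k$. So $F_ne_i\to f_i$ by dominated convergence. Finally,
$$
(F_n\varphi)_\rho=f\varphi_\rho-(f-p_n)\varphi_\rho+\eta_nV\varphi_\rho .
$$
The first term on the right belongs to $\cM$ by Lemma \ref{L:high}(1). By Lemma \ref{L:high}(2), the estimate \eqref{outward} holds with $\eps_n=c\sum_i\|f_i-p_ne_i\|+1/n$.
\end{proof}

\begin{lemma}\label{L:convex}
Fix $n\ge2$, and write $F=F_n$, $\eps=\eps_n$ and $\rho=1-1/n$. If $g\in\cN$ and $\|g\|\le1$, then $g_\rho$ lies in the norm closure of the set $\cC$ of finite sums
$$
\sum_j\kappa_{\zeta_j}y_j\qquad\text{with}\qquad\sum_j\|F(\zeta_j)^*y_j\|\le\eps .
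$$
\end{lemma}

\begin{proof}
The set $\cC$ is convex and balanced. If the lemma fails, then there are $h\in\cH_\cY$ and $a\ge0$ with
$$
\sup_{x\in\cC}|\langle h,x\rangle|=\eps a<|\langle h,g_\rho\rangle| .
$$
Testing on sums with one term gives $|\langle h(\zeta),y\rangle|\le a\|F(\zeta)^*y\|$ for all $\zeta$ and $y$. Hence for each $\zeta$ there is $\varphi(\zeta)\in\C^r$ with $h(\zeta)=F(\zeta)\varphi(\zeta)$ and $\|\varphi(\zeta)\|\le a$.

Choose $L\in\cL(\cY,\C^r)$ with $LF(0)=I$. Off the zero set of the nonzero polynomial $\det(LF)$ we have $\varphi=(LF)^{-1}Lh$, so $\varphi$ is holomorphic there. By Riemann's extension theorem we may take $\varphi$ holomorphic on all of $\B^d$, with $\|\varphi\|_\infty\le a$ and $h=F\varphi$. Since $g\perp\cM$, the estimate \eqref{outward} gives
$$
|\langle h,g_\rho\rangle|=|\langle(F\varphi)_\rho,g\rangle|\le\eps a,
$$
a contradiction.
\end{proof}

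The next lemma is the formula for the mean projection of a determinantal point process \cite[Lemma 5]{DKM}. We include its short proof.

\begin{lemma}\label{L:DPP}
Let $v_1,\dots,v_L$ be vectors in a Hilbert space, and let $S=\sum_j\langle\cdot,v_j\rangle v_j$. For $J\subset\{1,\dots,L\}$ let $Q_J$ be the projection onto $\spn\{v_j\colon j\in J\}$. Then there are numbers $p_J\ge0$ with $\sum_Jp_J=1$ such that, for every vector $x$,
$$
\sum_Jp_J\|(I-Q_J)x\|^2=\langle(I+S)^{-1}x,x\rangle,\qquad
\sum_Jp_J\|Q_Jx\|^2\le\langle Sx,x\rangle .
$$
\end{lemma}

\begin{proof}
Let $G$ be the Gram matrix of the $v_j$, with principal submatrices $G_J$, and put $\det G_\emptyset=1$. We have $\sum_J\det G_J=\det(I+G)=\det(I+S)$. Set $p_J=\det G_J/\det(I+S)$.

The Gram determinant of the family $\{v_j\}_{j\in J}$ with $x$ adjoined equals $\det G_J\cdot\|(I-Q_J)x\|^2$. The expansion in principal minors, applied to $v_1,\dots,v_L,x$, therefore gives
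\begin{align*}
\sum_J\det G_J\,\big(1+\|(I-Q_J)x\|^2\big)&=\det\big(I+S+\langle\cdot,x\rangle x\big)\\
&=\det(I+S)\,\big(1+\langle(I+S)^{-1}x,x\rangle\big).
\end{align*}
This is the first assertion. The second follows from it, because $I-(I+S)^{-1}\le S$.
\end{proof}

\begin{proof}[Proof of (1) in Theorem \ref{T:positive}]
Fix $g_1,\dots,g_s$ in the unit ball of $\cN$, and let $F$, $\eps$, $\rho$ be as in Lemma \ref{L:convex}. That lemma provides disjoint finite index sets $J_1,\dots,J_s$ and sums
$$
\widetilde g_l=\sum_{j\in J_l}\kappa_{\zeta_j}y_j,\qquad
\|\widetilde g_l-(g_l)_\rho\|\le\eps,\qquad
\sum_{j\in J_l}\|F(\zeta_j)^*y_j\|\le\eps .
$$
Choose $c_j>0$ with $c_j\ge\|F(\zeta_j)^*y_j\|$ and $\sum_{j\in J_l}c_j\le2\eps$ for each $l$. We apply Lemma \ref{L:DPP} to the vectors $v_j=c_j^{-1/2}\kappa_{\zeta_j}y_j$, for $j\in J_1\cup\dots\cup J_s$. First,
$$
\sum_{i=1}^r\langle SFe_i,Fe_i\rangle=\sum_jc_j^{-1}\|F(\zeta_j)^*y_j\|^2\le2s\eps .
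$$
Next, let $W$ be the operator $(a_j)\mapsto\sum_ja_jv_j$. Then $S=WW^*$, and hence $W^*(I+S)^{-1}W\le I$. Since $\widetilde g_l=\sum_{j\in J_l}c_j^{1/2}v_j$, we get
$$
\langle(I+S)^{-1}\widetilde g_l,\widetilde g_l\rangle\le\sum_{j\in J_l}c_j\le2\eps .
$$
Averaging with the weights $p_J$, we find that at least one $J$ satisfies
$$
\sum_{i=1}^r\|Q_JFe_i\|^2+\sum_{l=1}^s\|(I-Q_J)\widetilde g_l\|^2\le4s\eps .
$$
The range of $Q_J$ is elementary. As $n\to\infty$ we have $\eps\to0$, $Fe_i\to f_i$ and $\widetilde g_l\to g_l$. So there are elementary subspaces whose projections $Q$ make all the vectors $Qf_i$ and $(I-Q)g_l$ as small as we wish.

Letting the $g_l$ run through a dense subset of the unit ball of $\cN$, we obtain projections $Q_n$ onto elementary subspaces such that $Q_ng\to g$ for all $g\in\cN$ and $Q_nf_i\to0$ for all $i$. The kernel of $Q_n$ is shift-invariant, so
\begin{equation}\label{QMQ}
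Q_n(pf_i)=Q_nM_pQ_nf_i\to0
\end{equation}
for every polynomial $p$. Thus $Q_n\to0$ strongly on $\cM$, and $Q_n\to P_\cN$ strongly.
\end{proof}

\begin{proof}[Proof of (2)]
Let $(f_n)$ be a dense sequence in $\cN^\perp$ in which every term is repeated infinitely often, and let $(g_l)$ be dense in $\cN$. Since $\cN\subset[f_n]^\perp$, statement (1) with $r=1$ gives an elementary subspace $\cN_n$ whose projection $Q_n$ satisfies
$$
\|Q_nf_n\|<1/n,\qquad\|(I-Q_n)g_l\|<1/n\quad(l\le n).
$$
Clearly $\cN\subset\liminf\cN_n$. Conversely, let $x\in\liminf\cN_n$, and let $f$ be a term of the sequence $(f_n)$. Along the indices $n$ with $f_n=f$ we have
$$
|\langle x,f\rangle|\le\|(I-Q_n)x\|\,\|f\|+\|x\|\,\|Q_nf\|\to0 .
$$
Hence $x\in\cN$.
\end{proof}

\begin{proof}[Proof of (3)]
With $(f_n)$ as above, the subspaces $[f_1,\dots,f_r]^\perp$ decrease to $\cN$ and so converge to it strongly. Statement (1) applies to each of them, and the set of strong limits of elementary subspaces is closed.
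\end{proof}

By the Beurling--Lax theorem, a shift-invariant subspace of $H^2_\cY$ is generated by at most $\dim\cY$ functions. Parts (1) and (2) of Theorem \ref{T:main} are therefore proved.

\subsection{The Gleason problem: an obstruction to strong approximation}\label{S:Gleason}

In this subsection $d\ge2$ and $\cH=\cH(k_d)$. A $\cY$-valued function is called a multiplier if it multiplies $\cH$ into $\cH_\cY(k_d)$. A shift-invariant subspace $\cM$ is invariant under every scalar multiplier, as one sees by taking Fej\'er means. It also contains $u\cH$ whenever $u\in\cM$ is a multiplier. We use two standard theorems about multipliers between vector-valued Arveson spaces.

\begin{itemize}
\item \emph{The Beurling--Lax theorem} (\cite{MT}; see also \cite[Section 3.4]{BBF}). If $\cM$ is shift-invariant, then $P_\cM=M_\Theta M_\Theta^*$ for a contractive operator-valued multiplier $\Theta$.
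\item \emph{Leech's theorem} (\cite{BTV}; see also \cite[Chapter 8]{AM}). If $M_\Psi M_\Psi^*\le M_\Phi M_\Phi^*$, then $\Psi=\Phi\Gamma$ for a contractive multiplier $\Gamma$.
\end{itemize}

Statements (2) and (3) of the next lemma are the known solutions of the Gleason problem (compare \cite{GRS}), with the uniform bounds that we need.

\begin{lemma}\label{L:Gleason}
\begin{enumerate}
\item If $w$ is a $\cY$-valued polynomial and $\cM$ is shift-invariant, then $P_\cM w$ is a multiplier. Its multiplier norm is bounded by a constant independent of $\cM$.
\item For $|\mu|\le1/2$ there is an operator $G^\mu=\operatorname{col}(G_k^\mu)\colon\cH\to\cH^d$ of norm at most $2$ such that
$$
h-h(\mu)=\sum_{k=1}^d(\lam_k-\mu_k)\,G_k^\mu h\qquad(h\in\cH).
$$
\item If $|\mu|\le1/2$ and $u$ is a scalar multiplier with $u(\mu)=0$, then $u=\sum_k(\lam_k-\mu_k)a_k$ for multipliers $a_k$ with $\|M_{a_k}\|\le2\|M_u\|$.
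\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $P_\cM w=\Theta q$, where $q=M_\Theta^*w$ is a polynomial of degree at most $\deg w$ with $\|q\|\le\|w\|$. The multiplier norm of $q$ is at most the sum of the norms of its coefficients, and this sum is bounded in terms of $d$, $\deg w$ and $\|w\|$.

(2) Put $\widetilde h=(I-\sum_k\mu_kM_{\lam_k}^*)^{-1}h$ and $G_k^\mu h=M_{\lam_k}^*\widetilde h$. The shift is a row contraction, so $\|G^\mu\|\le2$. From $\widetilde h=\widetilde h(0)+\sum_k\lam_kM_{\lam_k}^*\widetilde h$ we get $h=\widetilde h(0)+\sum_k(\lam_k-\mu_k)G_k^\mu h$. Evaluation at $\mu$ shows that $\widetilde h(0)=h(\mu)$.

(3) Let $\Phi$ be the row with entries $\lam_k-\mu_k$. By (2) we have $M_u=M_\Phi G^\mu M_u$, so $M_uM_u^*\le4\|M_u\|^2M_\Phi M_\Phi^*$. Now apply Leech's theorem.
\end{proof}

The obstruction is contained in the following division property of subspaces of finite codimension.

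\begin{proposition}\label{P:division}
Let $\cI_n\subset\cH$ be shift-invariant subspaces of finite codimension. Assume the following.
\begin{enumerate}
\item There are multipliers $u_{2,n},\dots,u_{d,n}\in\cI_n$, with uniformly bounded multiplier norms, which converge pointwise to functions $u_2,\dots,u_d$ such that
$$
u_j(0)=0,\qquad\det[\partial_ku_j(0)]_{j,k=2}^d\ne0 .
$$
\item There is a two-dimensional subspace $\cX\subset\cH$ such that $\dist(\lam_1h,\cI_n)\to0$ for every $h\in\cX$.
\end{enumerate}
Then there are a nonzero $h\in\cX$ and a multiplier $b$ with $b(0)\ne0$ such that $bh$ is the weak limit of a subsequence of some sequence $D_n\in\cI_n$.
\end{proposition}

\begin{proof}
The convergence in (1) is locally uniform. By the inverse function theorem on the hyperplane $\lam_1=0$, for large $n$ there is a common zero $\mu_n$ of $u_{2,n},\dots,u_{d,n}$ in this hyperplane, with $\mu_n\to0$. Fix such an $n$ and write $x_k=\lam_k-\mu_{n,k}$, so that $x_1=\lam_1$. By Lemma \ref{L:Gleason}(3),
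\begin{equation}\label{ajk}
u_{j,n}=\sum_{k=1}^da_{jk}x_k\qquad(j=2,\dots,d),
\end{equation}
with multipliers $a_{jk}$ whose norms are bounded independently of $n$. Put $b_n=\det[a_{jk}]_{j,k=2}^d$. Since $a_{jk}(\mu_n)=\partial_ku_{j,n}(\mu_n)$, the numbers $b_n(\mu_n)$ have a nonzero limit. We take $n$ so large that $b_n(\mu_n)\ne0$.

\smallskip
\noindent\emph{Step 1: the socle.} Multipliers act on the finite-dimensional space $\cQ=\cH/\cI_n$, and the $u_{j,n}$ act as zero. Let
$$
\Sigma=\{v\in\cQ\colon x_kv=0\text{ for }k=1,\dots,d\},\qquad
\delta=\dim\Big(\cQ\Big/\sum_kx_k\cQ\Big).
$$
By Lemma \ref{L:Gleason}(2), $\delta=1$ if all functions in $\cI_n$ vanish at $\mu_n$, and $\delta=0$ otherwise. We claim that $\dim\Sigma\le\delta$.

Let $\cA\supset\Sigma$ be the joint generalized kernel of $x_1,\dots,x_d$ in $\cQ$. It is invariant under multipliers, and it is a direct summand of $\cQ$ as a module over the polynomials. By Lemma \ref{L:Gleason}(3), $b_n-b_n(\mu_n)$ is nilpotent on $\cA$, so $b_n$ is invertible on $\cA$. Solving \eqref{ajk} for $x_2,\dots,x_d$ by Cramer's rule gives $x_kb_n\cA\subset x_1\cA$. Hence $\sum_kx_k\cA=x_1\cA$, and
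$$
\dim\Sigma\le\dim\operatorname{Ker}(x_1|_\cA)=\dim(\cA/x_1\cA)\le\delta .
$$

\smallskip
\noindent\emph{Step 2: division by $\lam_1$.} For $h\in\cX$ put $f=P_{\cI_n}(\lam_1h)$ and $e=f-\lam_1h$. Both depend linearly on $h$, and by (2) we have $\|e\|\le\eta_n\|h\|$ with $\eta_n\to0$. Define
$$
a_{11}=h+G_1^{\mu_n}e,\qquad a_{1k}=G_k^{\mu_n}e\quad(k\ge2),\qquad
D(h)=\det[a_{jk}]_{j,k=1}^d .
$$
The first row of this matrix lies in $\cH$ and the other rows consist of multipliers. So $D$ is a linear map from $\cX$ to $\cH$, and expansion along the first row gives
\begin{equation}\label{Dclose}
\|D(h)-b_nh\|\le c\,\eta_n\|h\|
\end{equation}
with $c$ independent of $n$.

Since $e(\mu_n)=f(\mu_n)$, we have $\sum_ka_{1k}x_k=f-f(\mu_n)$. Suppose that $f(\mu_n)=0$. Combining this identity with \eqref{ajk} and using Cramer's rule, we get
$$
x_kD(h)=c_{1k}f+\sum_{j=2}^dc_{jk}u_{j,n},
$$
where the cofactor $c_{1k}$ is a multiplier and the other cofactors belong to $\cH$. Thus $x_kD(h)\in\cI_n$ for every $k$, which means that the class of $D(h)$ lies in $\Sigma$.

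\smallskip
\noindent\emph{Step 3: conclusion.} If $\delta=0$, then $\Sigma=0$, and the single linear condition $f(\mu_n)=0$ ensures that $D(h)\in\cI_n$. If $\delta=1$, then $f(\mu_n)=0$ holds automatically and $\dim\Sigma\le1$, so again one linear condition on $h$ ensures that $D(h)\in\cI_n$. As $\dim\cX=2$, in either case there is a unit vector $h_n\in\cX$ with $D_n:=D(h_n)\in\cI_n$.

Along a subsequence, $h_n$ converges in norm to a unit vector $h\in\cX$, and $b_n$ converges locally uniformly to a multiplier $b$. Then $b(0)=\lim b_n(\mu_n)\ne0$, and $D_n\to bh$ weakly by \eqref{Dclose}.
\end{proof}

\begin{example}\label{E:Bergman}
Let $A^2$ be the Bergman space of the disk, normed by $\|z^k\|^2=1/(k+1)$. There is a shift-invariant subspace $\cB\subset A^2$ with $\dim(\cB/z\cB)=3$ (see \cite{ABFP, HRS}). After dividing by a power of $z$, we may assume that not all functions in $\cB$ vanish at $0$. We can then choose a basis of $\cB$ modulo $z\cB$ of the form $\beta,\ z\gamma_1,\ z\gamma_2$, with $\beta(0)=1$ and $\gamma_1,\gamma_2\in A^2$. The two-dimensional space $\Gamma=\spn\{\gamma_1,\gamma_2\}$ has the following property:
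\begin{equation}\label{nodiv}
\text{if }\gamma\in\Gamma,\ b\in H^\infty,\ b(0)\ne0\text{ and }b\gamma\in\cB,\text{ then }\gamma=0 .
\end{equation}
Indeed, $\cB$ is invariant under $H^\infty$, so $b(0)\gamma=b\gamma-\frac{b-b(0)}{z}\,z\gamma\in\cB$. Then $z\gamma\in z\cB$, which forces $\gamma=0$.

In $\cH$ we have $\|\lam_1^k\lam_2\|^2=1/(k+1)$. So $\gamma\mapsto\lam_2\gamma(\lam_1)$ is an isometry from $A^2$ into $\cH$, with adjoint $f\mapsto\partial_2f(\cdot,0,\dots,0)$. Define shift-invariant subspaces $\cI^-\subset\cI^+$ of $\cH$ by
\begin{align*}
\cI^-&=[\lam_2\beta(\lam_1),\ \lam_1\lam_2\gamma_1(\lam_1),\ \lam_1\lam_2\gamma_2(\lam_1),\ \lam_3,\dots,\lam_d],\\
\cI^+&=\{f\in\cH\colon f(\cdot,0,\dots,0)=0,\ \ \partial_2f(\cdot,0,\dots,0)\in\cB\}.
\end{align*}
For $\cY=\C^m$, with standard basis $e_1,\dots,e_m$, put
$$
\cM^\pm=\cI^\pm e_1\oplus\cH e_2\oplus\dots\oplus\cH e_m .
$$
Then $\cM^-$ is generated by $m+d$ functions, and $\cM^+\supset\lam_2^2\,\cH_\cY(k_d)$.
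\end{example}

Let us call a shift-invariant subspace \emph{approximable} if it is a strong limit of shift-invariant subspaces of finite codimension. After passing to orthogonal complements, part (3) of Theorem \ref{T:main} is contained in the next result.

\begin{theorem}\label{T:negative}
Let $d\ge2$ and $\cY=\C^m$.
\begin{enumerate}
\item Suppose that $\cM$ is shift-invariant and that $q\cM^-\subset\cM\subset\cM^+$ for some scalar multiplier $q$ with $q(0)\ne0$. Then $\cM$ is not approximable. In particular, $\cM^-$ is not approximable.
\item The approximable subspaces form a closed, nowhere dense subset of the set of all shift-invariant subspaces of $\cH_\cY(k_d)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Suppose that $\cM_n\to\cM$, where the $\cM_n$ are shift-invariant of finite codimension. The subspaces
$$
\cI_n=\{\varphi\in\cH\colon\varphi e_1\in\cM_n\}
$$
are shift-invariant and have finite codimension in $\cH$. If $\varphi$ is the weak limit of a subsequence of some sequence $\varphi_n\in\cI_n$, then $\varphi e_1\in\cM\subset\cM^+$, and so $\varphi\in\cI^+$. We now verify the hypotheses of Proposition \ref{P:division}.

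The functions $P_\cM w$, with $w$ a polynomial, form a dense linear manifold in $\cM$. First-order jets at $0$ range over a finite-dimensional space, so every first-order jet of an element of $\cM$ is the jet of such a function. Since $\cM\supset q\cM^-$, we can choose functions of the form $P_\cM w$ as follows:
\begin{itemize}
\item $v_2,\dots,v_m$ with $v_i(0)=e_i$;
\item $t_2,\dots,t_d$ with $t_j=\lam_je_1+O(|\lam|^2)$.
\end{itemize}
Let $v_{i,n}$ and $t_{j,n}$ be the corresponding functions $P_{\cM_n}w\in\cM_n$. They converge in norm, and by Lemma \ref{L:Gleason}(1) their multiplier norms are uniformly bounded. Hence the associated multiplication operators converge strongly.

For $f\in\cH_\cY(k_d)$ put
$$
\pi_nf=\det[f,v_{2,n},\dots,v_{m,n}],\qquad\pi f=\det[f,v_2,\dots,v_m].
$$
When $m=1$ both maps are the identity. The operators $\pi_n$ are uniformly bounded and converge strongly to $\pi$. By Cramer's rule, $(\pi_nf)e_1-(\pi_ne_1)f$ belongs to $\sum_iv_{i,n}\cH\subset\cM_n$. As $\pi_ne_1$ is a multiplier, it follows that $\pi_n\cM_n\subset\cI_n$.

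The functions $u_{j,n}=\pi_nt_{j,n}\in\cI_n$ are uniformly bounded multipliers converging to $\pi t_j=\lam_j+O(|\lam|^2)$. This gives hypothesis (1) of the proposition.

Let $\theta=\pi e_1$, which is a multiplier with $\theta(0)=1$, and let
$$
\cX=\{q\theta\lam_2\gamma(\lam_1)\colon\gamma\in\Gamma\}.
$$
For $h=q\theta\lam_2\gamma(\lam_1)$ we have $\lam_1h=\pi f$, where $f=q\lam_1\lam_2\gamma(\lam_1)e_1\in\cM$. So $\lam_1h$ is the norm limit of the functions $\pi_nP_{\cM_n}f\in\cI_n$. This gives hypothesis (2).

The proposition now yields a nonzero $\gamma\in\Gamma$ and a multiplier $b$ with $b(0)\ne0$ such that $bq\theta\lam_2\gamma(\lam_1)\in\cI^+$. Hence $(bq\theta)(\cdot,0,\dots,0)\,\gamma\in\cB$, in contradiction with \eqref{nodiv}.
\end{proof}

\begin{proof}[Proof of (2)]
The set of approximable subspaces is the closure of the set of shift-invariant subspaces of finite codimension. It therefore suffices to show that each shift-invariant $\cM'$ of finite codimension is a strong limit of subspaces that are not approximable.

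For $0<t<1$ and $s=(1-t^2)^{1/2}$, consider the involutive automorphism
$$
\psi_t(\lam)=(1-t\lam_2)^{-1}(-s\lam_1,\ t-\lam_2,\ -s\lam_3,\dots,-s\lam_d)
$$
of the ball. The transformation rule for $k_d$ shows that $U_tf=s(1-t\lam_2)^{-1}f\circ\psi_t$ is a unitary involution of $\cH_\cY(k_d)$, and $U_tM_\varphi U_t=M_{\varphi\circ\psi_t}$ for every scalar multiplier $\varphi$. Hence $U_t$ preserves shift invariance, codimension and approximability. Put
$$
\cM_t=\cM'\cap U_t\cM^+ .
$$

Let $q_0$ be the characteristic polynomial of the operator induced by $M_{\lam_2}$ on $\cH_\cY(k_d)/\cM'$. Then $q_0(\lam_2)\cH_\cY(k_d)\subset\cM'$. With $q=q_0\big((t-\lam_2)/(1-t\lam_2)\big)$ it follows that
$$
q\cM^+\subset U_t\cM'\cap\cM^+=U_t\cM_t\subset\cM^+ .
$$
For $t$ close to $1$ we have $q(0)=q_0(t)\ne0$, so $\cM_t$ is not approximable by (1).

It remains to let $t\to1$. The subspace $U_t\cM^+$ contains $(t-\lam_2)^2\cH_\cY(k_d)$. The functions of $\lam_2$ alone form an isometric copy of $H^2$ in $\cH$, and $(1-\lam_2)^2$ is outer. So $(1-\lam_2)^2\cH_\cY(k_d)$ is dense in $\cH_\cY(k_d)$. Consequently the projections $E_t$ onto $(U_t\cM^+)^\perp$ tend strongly to $0$. The projection onto $\cM_t^\perp$ is the sum of $E_t$ and the projection onto $(I-E_t)\cM'^\perp$. Since $\cM'^\perp$ is finite-dimensional, we conclude that $\cM_t\to\cM'$.
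\end{proof}

This completes the proof of Theorem \ref{T:main}.

\subsection{Applications: cyclic vectors for the shift and the backward shift}\label{S:appl}

We return to an arbitrary scalar Dirichlet-type space $\cH$ on $\B^d$; the Arveson space is a particular case. For a finite set $\Lambda\subset\B^d$ let $\cN_\Lambda=\spn\{\kappa_\zeta\colon\zeta\in\Lambda\}$, and let $K_\Lambda=[\kappa_\zeta(\lam)]_{\lam,\zeta\in\Lambda}$ be the Pick matrix of the kernel. The quantity
$$
\|h\|_\Lambda:=\|P_{\cN_\Lambda}h\|=\big\langle K_\Lambda^{-1}(h|_\Lambda),\,h|_\Lambda\big\rangle^{1/2}
$$
depends only on the values of $h$ on $\Lambda$. Our first application describes every singly generated invariant subspace in terms of these finite data.

\begin{corollary}\label{C:Pick}
For all $f,h\in\cH$,
$$
\dist(h,[f])=\lim_{\eps\downarrow0}\ \sup\{\|h\|_\Lambda\colon\Lambda\text{ finite},\ \|f\|_\Lambda\le\eps\}.
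$$
In particular, $f$ is cyclic if and only if $\|1\|_{\Lambda_n}\to0$ for every sequence of finite sets with $\|f\|_{\Lambda_n}\to0$.
\end{corollary}

\begin{proof}
As in \eqref{QMQ}, we have $\|h\|_\Lambda\le\|h-pf\|+\|M_p\|\,\|f\|_\Lambda$ for every polynomial $p$. So the limit is at most $\dist(h,[f])$. Conversely, Theorem \ref{T:positive}(1) gives finite sets with $\cN_{\Lambda_n}\to[f]^\perp$. For these sets $\|f\|_{\Lambda_n}\to0$ and $\|h\|_{\Lambda_n}\to\dist(h,[f])$.
\end{proof}

The second application extends part (2) of Theorem \ref{T:classical}.

\begin{corollary}\label{C:Tumarkin}
A function $g\in\cH$ is noncyclic for the backward shift if and only if there are finite sets $\Lambda_n\subset\B^d$, functions $g_n\in\cN_{\Lambda_n}$ and a point $\omega\in\B^d$ such that $g_n\to g$ in norm and
\begin{equation}\label{Blaschke}
\inf_n\dist(\kappa_\omega,\cN_{\Lambda_n})>0 .
\end{equation}
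\end{corollary}

\begin{proof}
If $g$ is noncyclic, then $g\perp[f]$ for some $f\ne0$. Choose $\omega$ with $f(\omega)\ne0$, and choose finite sets with $\cN_{\Lambda_n}\to[f]^\perp$. Then $P_{\cN_{\Lambda_n}}g\to g$ and $\dist(\kappa_\omega,\cN_{\Lambda_n})\to\|P_{[f]}\kappa_\omega\|>0$. Discarding finitely many terms, we obtain \eqref{Blaschke}.

Conversely, \eqref{Blaschke} provides unit vectors $f_n$ that vanish on $\Lambda_n$ and satisfy $\inf_n|f_n(\omega)|>0$. A subsequence converges weakly to some $f\ne0$. For every polynomial $p$ we have $\langle pf_n,g_n\rangle=0$, and therefore $\langle pf,g\rangle=0$. Thus $g\perp[f]$, and $g$ is noncyclic.
\end{proof}

\begin{remark}
In the Arveson space the $g_n$ are rational functions $\sum_{\zeta\in\Lambda_n}c_\zeta(1-\langle\lam,\zeta\rangle)^{-1}$. For $d=1$ the distance in \eqref{Blaschke} equals $\|\kappa_\omega\|$ times the modulus at $\omega$ of the Blaschke product with zero set $\Lambda_n$. Condition \eqref{Blaschke} thus takes the place of the uniform Blaschke condition in Theorem \ref{T:classical}.
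\end{remark}

\end{document}
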